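\documentclass[a4paper,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esslim}{esslim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}
\def\ve{\varepsilon}
\def\vf{\varphi}
\def\la{\lambda}
\def\bR{\mathbb R}
\def\cC{\mathcal C}

\begin{document}

\title{A short proof of uniqueness for a scalar conservation law\\ with strong source at boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a scalar conservation law on $(0,1)$ with a relaxation term $V(x)(u-\varrho)$, where $V$ is not integrable at either endpoint.
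L.~Xu proved uniqueness of the entropy solution using an energy bound, compatibility of $\varrho$ with the boundary data, and a growth condition on $V$.
We give a short, self-contained proof that needs none of these and uses no trace of the solution, initial or lateral.
The relaxation term absorbs the error made by cutting off near the boundary.
The same estimate yields the boundary values of the flux and the existence of the solution.
\end{abstract}

\section{Introduction}

This note concerns the balance law
\begin{equation}\label{eq:bl}
  \left\{
  \begin{aligned}
    &\partial_tu+\partial_x[J(u)]+V(x)(u-\varrho(t,x))=0, \quad t>0,\ x\in(0,1),\\
    &u(0,\cdot)=u_0,
  \end{aligned}
  \right.
\end{equation}
with $V\ge0$.
For bounded $V$, one has to add boundary data $\alpha$ at $x=0$ and $\beta$ at $x=1$, understood in the sense of Bardos, le Roux and N\'ed\'elec \cite{BLN79} or Otto \cite{Otto96}.
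Xu \cite{Xu24} extended this theory to integrable $V$, and found a different picture when the integral of $V$ diverges at the endpoints.
In that case the entropy inequality is imposed only in the interior, and the boundary data enter through an energy bound.
The main theorem, \cite[Theorem 2.12]{Xu24}, states that such a solution is unique under a growth condition on $V$.

The proof in \cite{Xu24} has three stages.
First, the initial datum is shown to be attained strongly in $L^1$.
Next, two solutions $u$, $v$ are compared in the interior by Kruzhkov's doubling of variables \cite{Kruzhkov70}.
Finally, the energy bound, the compatibility conditions and the growth condition are combined to show that the averaged flux of $|u-v|$ vanishes at the boundary.
We know of no other proof.
Xu and Zhao \cite{XuZ24} observed that the energy bound is automatic for $\varrho\in\cC^1([0,1])$, but they take uniqueness from \cite{Xu24} and keep the other two conditions.

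We remove the first and the third stage.
\begin{itemize}
\item Doubling of variables produces a damping term $V|u-v|$, which is discarded in \cite{Xu24}.
We keep it.
In the coordinate $W=\int_{1/2}^xV$ the boundary lies at infinity, and a cut-off that varies slowly in $W$ costs almost nothing beyond what the damping supplies.
The behavior of $u$ and $v$ at the boundary is never examined.
\item We set $u=u_0$ for negative times and mollify on a finer scale in time than in space.
The initial datum then passes through the doubling argument at the price of one explicit error term.
\end{itemize}

The tools are classical.
Absorbing the derivative of a squared cut-off by Young's inequality is Caccioppoli's device.
Extending a solution by its initial value is also familiar, and doubling arguments that retain the initial term can be found in \cite{EGH00}.
For elliptic equations, D\'iaz, G\'omez-Castro and Rakotoson \cite{DGR17} showed that a very singular potential gives uniqueness without boundary conditions; Theorem \ref{thm:uniq} is a hyperbolic analogue.

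\subsection{Physical motivation}

With $J$ a multiple of $u(1-u)$, equation \eqref{eq:bl} is the hydrodynamic limit of an asymmetric exclusion process in which particles are created and removed at rates that blow up near the boundary \cite{XuZ24}.
The model case is $V=x^{-\gamma}+(1-x)^{-\gamma}$ with $\gamma\ge1$.
In \cite{XuZ24}, the growth and compatibility conditions serve only to identify the limit uniquely.
Theorem \ref{thm:uniq} gives this uniqueness without them.

\section{Model and main results}

Let $\Sigma=(0,\infty)\times(0,1)$ and $\Sigma_T=(0,T)\times(0,1)$.
Our standing assumptions are the following.
\begin{itemize}
\item[(h1)] $J\in\cC^1(\bR)$.
\item[(h2)] $V:(0,1)\to[0,\infty)$ is continuous and $\int_0^{1/2}V\,dx=\int_{1/2}^1V\,dx=\infty$.
\item[(h3)] $u_0\in L^\infty((0,1))$ and $\varrho\in L^\infty(\Sigma)$.
\end{itemize}
A \emph{Lax entropy--flux pair} $(f,q)$ consists of a convex $f\in\cC^2(\bR)$ and a primitive $q$ of $f'J'$.\footnote{The definition in \cite{Xu24} writes $q\in\cC^2$, which is automatic if $J\in\cC^2$. For $J\in\cC^1$ the flux is in general only $\cC^1$, and such fluxes are the ones used in \cite[Lemma 3.1]{Xu24}.}

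\begin{defn}
A function $u\in L^\infty(\Sigma)$ \emph{satisfies \textnormal{(EI)} with data $(u_0,\varrho)$} if
\begin{equation}\label{eq:ei}\tag{EI}
  \begin{aligned}
    \int_0^1f(u_0)\vf(0,\cdot)\,dx+\iint_\Sigma\big[f(u)\partial_t\vf+q(u)\partial_x\vf\big]dxdt\\
    \ge\iint_\Sigma f'(u)V(u-\varrho)\vf\,dxdt
  \end{aligned}
\end{equation}
for every Lax entropy--flux pair $(f,q)$ and every nonnegative $\vf\in\cC_c^2(\bR\times(0,1))$.
\end{defn}

\begin{thm}[Uniqueness]\label{thm:uniq}
At most one $u\in L^\infty(\Sigma)$ satisfies \eqref{eq:ei} with given data $(u_0,\varrho)$.
\end{thm}

This contains \cite[Theorem 2.12]{Xu24}.
That theorem asserts uniqueness among the functions satisfying both \eqref{eq:ei} and the energy bound
\begin{equation}\label{eq:eb}\tag{EB}
  \iint_{\Sigma_T}V(u-\varrho)^2dxdt<\infty,\quad\forall\,T>0.
\end{equation}
It assumes that $V(\varrho-\alpha)^2$ and $V(\varrho-\beta)^2$ are integrable on $\Sigma_T$ near $x=0$ and $x=1$ respectively, and that
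\begin{equation}\label{eq:growth}
  \limsup_{y\to0+}\frac1{y^2}\int_0^y\left[\frac1{V(x)}+\frac1{V(1-x)}\right]dx<\infty.
\end{equation}
As noted in \cite{XuZ24}, \eqref{eq:growth} implies the divergence in (h2).
Indeed, $y^2\le\int_0^yV\cdot\int_0^yV^{-1}$ by the Cauchy--Schwarz inequality, so $\int_0^yV$ does not tend to $0$ with $y$, and likewise at $x=1$.

\begin{eg}
The divergence in (h2) cannot be dropped.
Let $V$ be integrable near $0$, $J(u)=u$ and $u_0=\varrho=0$.
For every $c\in\bR$, the function $u=c\,\mathbf1_{\{x<t\}}\exp(-\int_0^xV)$ jumps only along a characteristic, so it satisfies \eqref{eq:ei} with equality.
It also satisfies \eqref{eq:eb}.
\end{eg}

The other results of \cite{Xu24} on non-integrable $V$ follow quickly from the estimate behind Theorem \ref{thm:uniq}.
The next statement is \cite[Theorem 2.13]{Xu24} without \eqref{eq:eb} and \eqref{eq:growth}.

\begin{thm}\label{thm:bd}
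Let $u$ satisfy \eqref{eq:ei}, and let $\alpha,\beta$ be constants such that
\begin{equation}\label{eq:l1}
  \int_0^T\left[\int_0^{1/2}V|\varrho-\alpha|\,dx+\int_{1/2}^1V|\varrho-\beta|\,dx\right]dt<\infty,\quad\forall\,T>0.
\end{equation}
Then, for $0\le s<t$ and every Lax entropy--flux pair $(f,q)$,
\begin{equation}\label{eq:bd}
  \begin{aligned}
    \esslim_{x\to0+}\int_s^tq(u(r,x))\,dr&=(t-s)q(\alpha),\\
    \esslim_{x\to1-}\int_s^tq(u(r,x))\,dr&=(t-s)q(\beta).
  \end{aligned}
\end{equation}
\end{thm}

\begin{cor}\label{cor:bd}
In the setting of Theorem \ref{thm:bd}, suppose that $J$ is not constant on any nondegenerate interval containing $\alpha$.
Then $\esslim_{x\to0+}\int_0^T|u(t,x)-\alpha|\,dt=0$ for all $T>0$.
The analogous statement holds for $\beta$ at $x=1$.
\end{cor}

\begin{thm}[Existence]\label{thm:exis}
If $J\in\cC^2(\bR)$, some $u\in L^\infty(\Sigma)$ satisfies \eqref{eq:ei}.
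If moreover $\varrho\in W^{1,1}(\Sigma_T)$ for all $T>0$, then $u$ satisfies \eqref{eq:eb}.
\end{thm}

This contains \cite[Theorem 2.15]{Xu24}.
There $\varrho$ is the $L^2$ limit of a family bounded in $H^1(\Sigma_T)$, so it belongs to $H^1(\Sigma_T)\subset W^{1,1}(\Sigma_T)$.

\subsection{Organization of the paper}

Sections \ref{sec:pre} and \ref{sec:uniq} contain the whole proof of Theorem \ref{thm:uniq}, and quote nothing beyond basic real analysis.
The two remaining sections are applications.
Section \ref{sec:bd} treats the boundary values.
Section \ref{sec:exis} obtains the solution as the limit of a Cauchy sequence of solutions on the whole line.

\subsection{Notations}

We write $D=\bR\times(0,1)$, $H(t)=\mathbf1_{\{t>0\}}$, $\sgn0=0$ and
\[
  \xi(a,b)=\sgn(a-b)[J(a)-J(b)]=\xi(b,a).
\]
A \emph{test function} is a nonnegative Lipschitz function with compact support in $D$.
By mollification, \eqref{eq:ei} holds for all test functions.

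\section{Preliminary results}\label{sec:pre}

We rewrite \eqref{eq:ei} as an inequality on $D$ with no initial term.

\begin{lem}\label{lem:ext}
Let $u$ satisfy \eqref{eq:ei}.
Put $g=V(u-\varrho)$ for $t>0$, and set $u(t,\cdot)=u_0$, $g(t,\cdot)=0$ for $t\le0$.
For every $k\in\bR$ and every test function $\vf$,
\begin{equation}\label{eq:ext}
  \iint_D\big[|u-k|\partial_t\vf+H(t)\xi(u,k)\partial_x\vf-\sgn(u-k)g\vf\big]dxdt\ge0.
\end{equation}
\end{lem}

\begin{proof}
Use \eqref{eq:ei} with $f(z)=\sqrt{(z-k)^2+\delta^2}$ and $q(k)=0$.
As $\delta\to0$, the functions $f$, $f'$, $q$ converge pointwise and locally boundedly to $|z-k|$, $\sgn(z-k)$, $\xi(z,k)$.
In the initial term, write $\vf(0,x)=\int_{-\infty}^0\partial_t\vf\,dt$.
\end{proof}

\section{Uniqueness of the entropy solution}\label{sec:uniq}

Theorem \ref{thm:uniq} is the case of equal data in the following estimate, which sharpens \cite[Theorem 4.1]{Xu24}.

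\begin{thm}\label{thm:stab}
Let $u$ and $v$ satisfy \eqref{eq:ei} with data $(u_0,\varrho)$ and $(v_0,\varrho_*)$.
Put $w=|u-v|$ and $w_0=|u_0-v_0|$.
For almost every $T>0$,
\[
  \int_0^1w(T,\cdot)\,dx+\iint_{\Sigma_T}Vw\,dxdt\le\int_0^1w_0\,dx+\iint_{\Sigma_T}V|\varrho-\varrho_*|\,dxdt.
\]
\end{thm}

Let $m$ be a common bound for $|u|$, $|v|$, $|u_0|$, $|v_0|$, and let $M=\max_{[-m,m]}|J'|$.
We begin with a local version of the estimate.

\begin{lem}\label{lem:loc}
Let $\psi\ge0$ be Lipschitz with compact support in $(0,1)$.
For almost every $T>0$,
\begin{equation}\label{eq:loc}
  \begin{aligned}
    \int_0^1w(T,\cdot)\psi\,dx+\iint_{\Sigma_T}w\big(V\psi-M|\psi'|\big)dxdt\\
    \le\int_0^1w_0\psi\,dx+\iint_{\Sigma_T}V|\varrho-\varrho_*|\psi\,dxdt.
  \end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Extend $u$, $g=V(u-\varrho)$ and $v$, $g_*=V(v-\varrho_*)$ to $D$ as in Lemma \ref{lem:ext}.
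Fix a test function $\vf$ and a smooth probability density $\omega$ supported in $[-1,1]^2$, and let
\[
  \omega_\ve(t,x)=\ve^{-3}\omega(t/\ve^2,x/\ve).
\]
Write $p=(t,x)$ and $\tilde p=(s,y)$.
Functions with a tilde are evaluated at $\tilde p$, and the others at $p$.
For small $\ve$, the product $\vf(p)\omega_\ve(p-\tilde p)$ is a test function in each variable.
Insert it in \eqref{eq:ext} for $u$ with $k=\tilde v$, and in \eqref{eq:ext} for $v$ with $k=u(p)$.
Integrating over the remaining variable and adding gives
\begin{equation}\label{eq:double}
  \int_{D\times D}\Big\{A\,\omega_\ve(p-\tilde p)+[H(t)-H(s)]\,\xi(u,\tilde v)\,\vf\,(\partial_x\omega_\ve)(p-\tilde p)\Big\}dp\,d\tilde p\ge0,
\end{equation}
where
\[
  A=|u-\tilde v|\partial_t\vf+H\xi(u,\tilde v)\partial_x\vf-\sgn(u-\tilde v)(g-\tilde g_*)\vf.
\]
The second term in \eqref{eq:double} vanishes unless $|t|\le\ve^2$, and $\|\partial_x\omega_\ve\|_{L^1}=O(\ve^{-1})$.
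Its integral is therefore $O(\ve)$.

To bound $A$, use $|\xi(u,\tilde v)|\le M|u-\tilde v|$, $\big||u-\tilde v|-w\big|\le|v-\tilde v|$ and
\[
  g-\tilde g_*=HV\big[(u-\tilde v)-(\varrho-\varrho_*)+(\tilde v-v)\big]+(g_*-\tilde g_*).
\]
Since $V$ is bounded on $\supp\vf$, we get
\[
  A\le B+C\,\mathbf1_{\supp\vf}\big(|v-\tilde v|+|g_*-\tilde g_*|\big),
\]
where $C$ does not depend on $\ve$ and
\[
  B=w\,\partial_t\vf+H\big[Mw|\partial_x\vf|-Vw\vf+V|\varrho-\varrho_*|\vf\big]
\]
is a function of $p$ alone.
Translations are continuous in $L^1_{\rm loc}(D)$, so the contribution of $A-B$ to \eqref{eq:double} is at most $o(1)$ as $\ve\to0$.
Hence $\int_DB\,dp\ge0$.

Take $\vf=\phi(t)\psi(x)$, where $\phi$ is continuous, equals $1$ on $[0,T]$, vanishes outside $(-1,T+\delta)$, and is affine on the two remaining intervals.
Then
\[
  \int_Dw\,\partial_t\vf\,dp=\int_0^1w_0\psi\,dx-\frac1\delta\int_T^{T+\delta}\!\!\int_0^1w\psi\,dxdt.
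\]
Letting $\delta\to0$ gives \eqref{eq:loc} at every Lebesgue point $T$ of $t\mapsto\int_0^1w\psi\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
For $n\ge1$, define
\begin{equation}\label{eq:cut}
  W(x)=\int_{1/2}^xV(y)\,dy,\qquad\psi_n=\Big[\Big(1-\frac{|W|}n\Big)^+\Big]^2.
\end{equation}
By (h2), the set $K_n=\{|W|\le n\}$ is a compact interval in $(0,1)$, and $\int_{K_n}V\,dx=2n$.
Thus $\psi_n$ is admissible in Lemma \ref{lem:loc}, and $\psi_n\uparrow1$.
For $\la\in(0,1]$, Young's inequality gives, almost everywhere,
\[
  M|\psi_n'|=\frac{2M}nV\sqrt{\psi_n}\le\la V\psi_n+\frac{M^2}{\la n^2}V\mathbf1_{K_n}.
\]
Insert this in \eqref{eq:loc} and use $w\le2m$.
For almost every $T$ and all $n$ and $\la$,
\begin{equation}\label{eq:key}
  \begin{aligned}
    &\int_0^1w(T,\cdot)\psi_n\,dx+(1-\la)\iint_{\Sigma_T}Vw\psi_n\,dxdt\\
    &\qquad\le\int_0^1w_0\,dx+\iint_{\Sigma_T}V|\varrho-\varrho_*|\psi_n\,dxdt+\frac{4mM^2T}{\la n}.
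  \end{aligned}
\end{equation}
Let $n\to\infty$ by monotone convergence, and then let $\la\to0$.
\end{proof}

\begin{rem}
The proof also works in a bounded $\cC^2$ domain $\Omega\subset\bR^d$, with $J\in\cC^1(\bR;\bR^d)$ and continuous $V\ge0$.
Let $\ell(x)$ be the distance to $\partial\Omega$.
Suppose that $V\ge h(\ell)$ on $\{\ell<\ell_0\}$ for some small $\ell_0$, where $h\ge0$ is continuous on $(0,\ell_0]$ and $\int_0^{\ell_0}h=\infty$.
Lemmas \ref{lem:ext} and \ref{lem:loc} change only in notation.
In \eqref{eq:cut}, take $W=\int_{\min\{\ell,\ell_0\}}^{\ell_0}h$.
Then $|\nabla W|\le V$, so
\[
  M|\nabla\psi_n|\le\la V\psi_n+\frac{M^2}{\la n^2}|\nabla W|\mathbf1_{\{W\le n\}},
\]
and $\int_{\{W\le n\}}|\nabla W|\,dx\le Cn$ by the coarea formula.
Theorem \ref{thm:stab} follows as before.
For such $V$, this gives the multi-dimensional uniqueness left open in \cite[Remark 2.17]{Xu24}.
\end{rem}

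\section{Flux at boundary}\label{sec:bd}

The integrability obtained in \cite[Lemma 5.1 and Proposition 5.2]{Xu24} through boundary entropies is now a special case of Theorem \ref{thm:stab}.

\begin{prop}\label{prop:l1}
Under the assumptions of Theorem \ref{thm:bd}, \eqref{eq:l1} also holds with $u$ in place of $\varrho$.
In particular, $V(u-\varrho)\in L^1(\Sigma_T)$ for all $T>0$.
\end{prop}

\begin{proof}
Choose a nondegenerate compact interval $I\subset(0,1)$ on which $V>0$, and a smooth $v=v(x)$ equal to $\alpha$ on the left of $I$ and to $\beta$ on its right.
Let $\varrho_*=v+V^{-1}\partial_x[J(v)]$ on $I$, and $\varrho_*=v$ elsewhere.
Then $v$ is a classical stationary solution, so it satisfies \eqref{eq:ei} with data $(v,\varrho_*)$.
By \eqref{eq:l1}, $V|\varrho-\varrho_*|\in L^1(\Sigma_T)$.
Theorem \ref{thm:stab} gives $V|u-v|\in L^1(\Sigma_T)$.
\end{proof}

We conclude with the monotonicity argument of \cite[Section 5]{Xu24}.

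\begin{proof}[Proof of Theorem \ref{thm:bd}]
Let $Q(x)=\int_s^tq(u(r,x))\,dr$.
Use \eqref{eq:ei} with $\vf=\phi(r)\psi(x)$, where $\phi\in\cC_c^\infty((s,t))$, $0\le\phi\le1$ and $\int|\phi'|\le2$.
Letting $\phi\to\mathbf1_{(s,t)}$ shows that $Q'\le b$ in the sense of distributions, with
\[
  b(x)=2\|f(u)\|_{L^\infty}+\|f'(u)\|_{L^\infty}\int_s^tV|u-\varrho|\,dr.
\]
Proposition \ref{prop:l1} gives $b\in L^1((0,1))$.
So $Q-\int_0^xb$ agrees almost everywhere with a bounded monotone function, and $Q$ has an essential limit at $0$.
As $q$ is locally Lipschitz, the same proposition gives
\[
  \int_0^{1/2}V(x)\,|Q(x)-(t-s)q(\alpha)|\,dx<\infty.
\]
By (h2), the limit must be $(t-s)q(\alpha)$.
The endpoint $x=1$ is symmetric.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bd}]
Let $m\ge\max\{|\alpha|,\|u\|_{L^\infty}\}$.
The first identity in \eqref{eq:bd} is linear in $q$ and is preserved under uniform limits on $[-m,m]$.
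Every polynomial $P$ is a difference of two nondecreasing $\cC^1$ functions, so the identity holds for $q(z)=\int_\alpha^zPJ'$.
By the Weierstrass approximation theorem, it holds for
\[
  q_*(z)=\int_\alpha^z(\zeta-\alpha)J'(\zeta)^2\,d\zeta.
\]
Here $q_*(\alpha)=0$, and $q_*>0$ elsewhere by the assumption on $J$.
Hence, for each $\delta>0$, we have $|z-\alpha|\le\delta+C_\delta q_*(z)$ on $[-m,m]$.
Put $z=u(t,x)$, integrate over $(0,T)$, and let $x\to0$ and then $\delta\to0$.
\end{proof}

\begin{rem}
Convergence of the time averages of $u$ is stated in \cite[Corollary 2.14]{Xu24} for convex or concave $J$.
The proviso in Corollary \ref{cor:bd}, which strict convexity or concavity guarantees, is needed there too.
Suppose that $J$ is constant between $\alpha$ and some $\alpha'\ne\alpha$.
Let $E$ be a union of intervals accumulating at $0$ with $\int_EV<\infty$, and take $\beta=\alpha$.
Then $u=u_0=\varrho=\alpha+(\alpha'-\alpha)\mathbf1_E(x)$ satisfies \eqref{eq:ei}, \eqref{eq:eb} and \eqref{eq:l1}, but its time averages do not converge to $\alpha$.
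\end{rem}

\section{Existence of the entropy solution}\label{sec:exis}

We use Kruzhkov's existence theorem for regular sources on the whole line (\cite{Kruzhkov70}; see also \cite[Theorem 2.3]{CMR09}), in the following form.

\begin{quote}
Let $J\in\cC^2(\bR)$ have bounded derivative, let $G(t,x,u)$ be smooth and bounded with bounded first derivatives, and let $u_0\in\cC_c^\infty(\bR)$.
Then $\partial_tu+\partial_x[J(u)]+G(t,x,u)=0$ has an entropy solution on $(0,\infty)\times\bR$ with initial datum $u_0$, bounded on bounded time intervals.
That is, \eqref{eq:ei} holds with $(0,1)$ replaced by $\bR$ and $V(u-\varrho)$ by $G(t,x,u)$.
\end{quote}

\begin{proof}[Proof of Theorem \ref{thm:exis}]
Let $m=\max\{\|u_0\|_{L^\infty},\|\varrho\|_{L^\infty}\}$.
The solution will take values in $[-m,m]$, so we may modify $J$ outside this interval and assume $L=\sup|J'|<\infty$.
Fix a smooth nondecreasing $\theta$ that is constant near $\pm\infty$ and satisfies $\theta(z)=z$ on $[-m,m]$.
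Choose $V_j,u_{0,j}\in\cC_c^\infty((0,1))$ and $\varrho_j\in\cC_c^\infty(\Sigma)$ converging almost everywhere to $V$, $u_0$ and $\varrho$, with
\[
  0\le V_j\le V,\qquad|u_{0,j}|\le m,\qquad|\varrho_j|\le m.
\]
Extend them by zero, and let $u_j$ be Kruzhkov's solution for $G=V_j(\theta(u)-\varrho_j)$ and initial datum $u_{0,j}$.

We first check that $|u_j|\le m$.
For $f(z)=[(|z|-m)^+]^3$ and $q(0)=0$, we have $|q|\le Lf$, $f(u_{0,j})=0$ and $f'(u_j)G\ge0$.
The entropy inequality with $\vf=(R-|x|-(L+1)|t|)^+$ then gives $\iint_{\{t>0,\,\vf>0\}}f(u_j)\,dxdt\le0$ for every $R$, as required.

Put $\kappa_j=V_j/V$, with $\kappa_j=1$ where $V=0$, and $\hat\varrho_j=\kappa_j\varrho_j+(1-\kappa_j)u_j$.
Then $V_j(u_j-\varrho_j)=V(u_j-\hat\varrho_j)$.
So on $\Sigma$, the function $u_j$ satisfies \eqref{eq:ei} for the original $V$, with data $(u_{0,j},\hat\varrho_j)$.
Moreover, $|\hat\varrho_j|\le m$ and $\hat\varrho_j\to\varrho$ almost everywhere.
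Apply \eqref{eq:key} to $u_j$ and $u_k$ with $\la=1$, and integrate in time.
Since $V\psi_n$ is bounded, dominated convergence gives
\[
  \limsup_{j,k\to\infty}\|u_j-u_k\|_{L^1(\Sigma_T)}\le\frac{4mL^2T^2}n+2mT\int_0^1(1-\psi_n)\,dx.
\]
The right-hand side vanishes as $n\to\infty$.
Thus $u_j$ converges in every $L^1(\Sigma_T)$, and the limit $u$ satisfies \eqref{eq:ei}.

For \eqref{eq:eb} we follow \cite[Remark 2.2]{XuZ24}.
Taking $f(z)=\pm z$ in \eqref{eq:ei} shows that $u$ solves \eqref{eq:bl} weakly.
By density, the weak formulation can be tested with $\varrho\vf$, where $\vf\in\cC_c^\infty(\Sigma_T)$ and $0\le\vf\le1$.
Subtracting it from \eqref{eq:ei} with $f(z)=z^2/2$ yields
\begin{align*}
  &\iint_{\Sigma_T}V(u-\varrho)^2\vf\,dxdt\\
  &\quad\le\iint_{\Sigma_T}\Big[\tfrac12u^2\partial_t\vf+q(u)\partial_x\vf-u\,\partial_t(\varrho\vf)-J(u)\partial_x(\varrho\vf)\Big]dxdt\\
  &\quad\le C\big(\|\nabla\vf\|_{L^1(\Sigma_T)}+\|\nabla\varrho\|_{L^1(\Sigma_T)}\big),
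\end{align*}
where $\nabla=(\partial_t,\partial_x)$.
Let $\vf\to1$ pointwise on $\Sigma_T$ with $\|\nabla\vf\|_{L^1}$ bounded, and apply Fatou's lemma.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BLN79}
C.~Bardos, A.~Y.~le Roux and J.-C.~N\'ed\'elec.
First order quasilinear equations with boundary conditions.
\emph{Comm. Partial Differential Equations} 4 (1979), 1017--1034.

\bibitem{CMR09}
R.~M.~Colombo, M.~Mercier and M.~D.~Rosini.
Stability and total variation estimates on general scalar balance laws.
\emph{Commun. Math. Sci.} 7 (2009), 37--65. arXiv:0810.2462.

\bibitem{DGR17}
J.~I.~D\'iaz, D.~G\'omez-Castro and J.-M.~Rakotoson.
Existence and uniqueness of solutions of Schr\"odinger type stationary equations with very singular potentials without prescribing boundary conditions and some applications.
arXiv:1710.06679 (2017).

\bibitem{EGH00}
R.~Eymard, T.~Gallou\"et and R.~Herbin.
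Finite volume methods.
In \emph{Handbook of Numerical Analysis}, Vol.~VII, North-Holland, 2000.

\bibitem{Kruzhkov70}
S.~N.~Kruzhkov.
First order quasilinear equations in several independent variables.
\emph{Math. USSR-Sb.} 10 (1970), 217--243.

\bibitem{Otto96}
F.~Otto.
Initial-boundary value problem for a scalar conservation law.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 322 (1996), 729--734.

\bibitem{Xu24}
L.~Xu.
Scalar conservation law in a bounded domain with strong source at boundary.
\emph{Nonlinear Differ. Equ. Appl. (NoDEA)} 31 (2024), article 66.
Statement numbers refer to arXiv:2310.11415.

\bibitem{XuZ24}
L.~Xu and L.~Zhao.
Hydrodynamics for asymmetric simple exclusion on a finite segment with Glauber-type source.
arXiv:2402.11921 (2024).

\end{thebibliography}

\end{document}
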